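\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\gotho}{\mathfrak{o}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Semistable reduction for overconvergent $F$-isocrystals:\\
nonmonomial valuations via one differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
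\maketitle

\begin{abstract}
Kedlaya proved that an overconvergent or partially overconvergent
$F$-isocrystal acquires a logarithmic extension with nilpotent residues after
an alteration. We give a short proof of the final step, local semistable
reduction at nonmonomial valuations, and deduce the theorem in full generality.
We attach to the valuation one ordinary differential equation over an
algebraically closed $p$-adic field, trivialize it by a map of discs, and reduce
that map to characteristic $p$. The resulting polynomial family joins the
generic point of the variety to a point of smaller transcendence degree, so
that induction on dimension applies.
\end{abstract}

\tableofcontents

\section{Introduction}

The semistable reduction theorem for overconvergent $F$-isocrystals was
conjectured by Shiho \cite{shiho} and proved by Kedlaya in four papers. The
first \cite{part1} characterizes the isocrystals on a smooth pair which extend
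logarithmically. The second \cite{part2} reduces the conjecture to a statement
about one valuation at a time, which may be taken to have height $1$ and
algebraic residue field. The third \cite{part3} proves that statement for
monomial valuations, those whose rational rank equals the dimension. The fourth
\cite{part4} treats all remaining valuations and concludes.

This paper replaces \cite{part4}. We start from the same three predecessors and
reach the same conclusions, Theorems~\ref{T:local} and~\ref{T:global}.

\subsection{Earlier proofs}

A nonmonomial valuation may be viewed as a point of type (i) or (iv) on a disc
over a smaller valued field. The proof in \cite{part4} follows a path towards
this point. By induction on transcendence defect, valuations along the path
have monodromy representations. These are compared with differential modules
over two-variable analytic rings, and then killed by successive tame and
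Artin--Schreier covers. Du \cite[\S 5]{du} has recently extended this method to
modules defined only near the boundary. As he explains in
\cite[Remark~1.8]{du}, the tame covers in \cite{part4} call for an additional
argument, which was supplied in \cite{curves}.

Kedlaya gave a simplified proof in \cite{families}. It rests on a local
monodromy theorem for families of annuli over an adic base, which is built
there from the theorem for a single annulus \cite[Theorem~22.1.4]{book}.

\subsection{Passing between characteristics}

We use the theorem for a single annulus, but no monodromy theory in families.
We also need no monodromy representations attached to valuations of the
variety, no induction on transcendence defect, and no successive modification
of a fibration.

The reason is that an isocrystal can be evaluated on \emph{any} lift of a map
given in characteristic $p$. Let $\ell$ be the completed algebraic closure of
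the smaller valued field. There is an algebraically closed field $\CC$ of
characteristic $0$ whose valuation ring has a nontrivial quotient in common with
that of $\ell$. The disc over $\ell$ thus lifts to a disc over $\CC$, on which
the isocrystal is an ordinary differential equation. Near the point of
interest, this equation is trivialized by a map from another disc. The
reduction of that map is a polynomial, and the map itself is a lift of this
polynomial. Hence we never need to control the ramification of the cover.

It remains to return from $\CC$ to the variety. Triviality over $\CC$ implies
finitely many congruences, which persist on all nearby formal arcs. The
Frobenius structure and a count of zeros then show that the isocrystal is the
same along each such arc as along a companion arc. The companions factor
through a variety of smaller dimension.

\subsection{What is assumed and what is borrowed}

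The simplification concerns the nonmonomial step. We do not reprove the results
of \cite{part1, part2, part3} listed in Theorem~\ref{T:inputs}; in particular,
the monomial case remains an input. The other inputs are alterations, the local
structure of analytic curves, untilting of fields, and textbook results on
ramification and ordinary differential equations. From \cite{part4} we take
only the conventions for imperfect base fields, set out in its appendix as a
correction to \cite{part2}.

We claim no novelty for the statements in Section~\ref{sec:ode}, which we prove
because they carry part of the difficulty. The constancy of radii at a point of
type (iv) is a theorem of Kedlaya \cite{curves}, and we follow his strategy:
Frobenius descendants for small radii, as in \cite[\S 4.7]{part4}, and
translation invariance for solvable radii. Lemma~\ref{L:breaks} is a variant of
the ramification bound in \cite[\S 1.2]{curves}, with a shorter proof. The use
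of $W^\vee \otimes W$ and of Tannakian groups goes back to Andr\'e \cite{andre}
and Mebkhout \cite{mebkhout}.

The contribution of this paper is the argument of Sections~\ref{sec:arcs}
and~\ref{sec:induction}. The comparison of characteristics through truncated
valuation rings is familiar from Deligne \cite{deligne} and Scholze
\cite{scholze}. Removing one immediate extension at a time is common to
\cite{part4} and Temkin \cite{temkin}. Testing on arcs is in the spirit of
Shiho \cite{shiho-curves}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the theorems and rephrases the local one in
terms of arcs. Section~\ref{sec:ode} trivializes a differential module near a
point of type (iv). Section~\ref{sec:arcs} compares two arcs in a family, using
one fibre of a lift. Section~\ref{sec:induction} combines these results.

\setcounter{theorem}{0}
\begin{notation}
Let $K$ be a complete discretely valued field of characteristic $0$, with
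uniformizer $\pi$ and residue field $k$ of characteristic $p$. Fix a power $q$
of $p$ and a lift $\sigma_K$ to $K$ of the $q$-power Frobenius. We write
$\gotho_\Omega$ for the valuation ring of a valued field $\Omega$, and put
$\omega = |p|^{1/(p-1)}$. A $\nabla$-module is \emph{trivial} if it has a
horizontal basis, and \emph{unipotent} if it is a successive extension of
trivial ones.
\end{notation}

\section{Preliminaries}
\label{sec:prelim}

We fix terminology, reduce the main theorems to Theorem~\ref{T:step}, and give
the criterion by which local semistable reduction will be checked.

\subsection{Valuations and discs}

\begin{defn}
Let $X$ be an irreducible $k$-variety. Valuations on $k(X)$ are always trivial
on $k$. Such a valuation is \emph{minimal} if it has height $1$ and its residue
field is algebraic over $k$. Its rational rank is at most $\dim X$, and a
minimal valuation is \emph{monomial} if equality holds.

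An extension of valued fields is \emph{immediate} if it changes neither the
value group nor the residue field. Over a complete algebraically closed field,
a point of a disc has \emph{type (iv)} if it is the limit of nested closed discs
with no common rational point. The limit of their radii is positive and is
called the \emph{radius} of the point. Rational points are said to have
\emph{type (i)}.
\end{defn}

\begin{prop} \label{P:disc}
Let $\ell \subseteq \ell'$ be an immediate extension of algebraically closed
fields, complete for a nontrivial real valuation. Let $Y$ be a smooth analytic
curve over $\ell$. The point underlying any element of $Y(\ell')$ has a basis of
neighborhoods isomorphic to the closed unit disc, in which it has type (i) or
(iv). In the second case its local ring is a henselian field, whose finite
separable extensions are local rings of finite \'etale covers of these
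neighborhoods.
\end{prop}
\begin{proof}
This is the standard local structure of curves; see
\cite[\S\S 2.3, 3.4, 3.6]{berkovich}.
\end{proof}

\subsection{The local and global theorems}

Let $X$ be a $k$-variety, let $Z$ be a closed subvariety with smooth
complement, and let $\calE$ be an $F$-isocrystal on $X \setminus Z$ which is
overconvergent along $Z$. We call $(X,Z)$ a \emph{smooth pair} if $X$ is smooth
and $Z$ is a strict normal crossings divisor. In that case $\calE$ is
\emph{log-extendable} if it is the restriction of a convergent
log-$F$-isocrystal on $(X,Z)$ with nilpotent residues.

\begin{defn} \label{D:local}
Suppose $X$ is irreducible, and let $v$ be a valuation on $k(X)$ with center in
$Z$. Then $\calE$ has \emph{local semistable reduction} at $v$ if the following
exist over $k^{q^{-n}}$ for some $n \geq 0$: an irreducible alteration
$f\colon X_1 \to X$, separable if $k$ is perfect, and an open $U \subseteq X_1$
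on which all extensions of $v$ are centered, such that
$(U, U \cap f^{-1}(Z))$ is a smooth pair on which $f^*\calE$ is log-extendable.
\end{defn}

\begin{theorem}[Kedlaya] \label{T:inputs}
The following statements hold.
\begin{enumerate}
\item[(a)]
On a smooth pair, $\calE$ is log-extendable if and only if it has unipotent
monodromy along each component of $Z$. This can be tested on the annulus over
the generic point of the component, after any complete extension of scalars.
\item[(b)]
If $k$ is algebraically closed, a logarithmic extension with nilpotent residues
is unipotent on the tube of every closed point.
\item[(c)]
Local semistable reduction holds in general if it holds at all minimal
valuations over all algebraically closed fields $k$. It then implies the
conclusion of Theorem~\ref{T:global}.
\item[(d)]
If $k$ is algebraically closed, local semistable reduction holds at monomial
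valuations.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), see \cite[Theorem~6.4.5, Proposition~3.4.3]{part1}. For (b), see
\cite[Proposition~3.6.9]{part1}. For (c), see \cite[Theorem~4.3.4,
Propositions~3.3.4 and~3.4.5]{part2}. For (d), see
\cite[Theorem~6.3.1]{part3}.
\end{proof}

\begin{theorem}[Local semistable reduction] \label{T:local}
For all $X, Z, \calE, v$ as in Definition~\ref{D:local}, $\calE$ has local
semistable reduction at $v$.
\end{theorem}
\begin{proof}
By Theorem~\ref{T:inputs}(c), take $k$ algebraically closed and $v$ minimal.
Induct on $\dim X$. If $v$ is monomial, as it must be in dimension $1$, apply
Theorem~\ref{T:inputs}(d). Otherwise apply Theorem~\ref{T:step}.
\end{proof}

\begin{theorem}[Global semistable reduction] \label{T:global}
Let $k$ be any field of characteristic $p$, and let $X, Z, \calE$ be as at the
start of this subsection. Over $k^{q^{-n}}$ for some $n \geq 0$, there is an
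alteration $f\colon X_1 \to X$, separable if $k$ is perfect, such that
$(X_1, f^{-1}(Z))$ is a smooth pair on which $f^*\calE$ is log-extendable.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{T:local} with Theorem~\ref{T:inputs}(c).
\end{proof}

\subsection{Arcs}

From now on $k$ is algebraically closed.

\begin{defn} \label{D:pullback}
Let $\kappa$ be an algebraically closed extension of $k$. Put
$\Lambda = \gotho_K \otimes_{W(k)} W(\kappa)$, and let $\sigma$ be the
$q$-power Frobenius automorphism of $\Lambda$ extending $\sigma_K$. Consider a
$k$-morphism $\gamma\colon \Spec \kappa[[\tau]] \to X$ which does not factor
through $Z$. Embed $X$ locally in a smooth formal scheme, and lift $\gamma$ to
$\Lambda[[\tau]]$. Pulling back $\calE$ gives a $\nabla$-module
$\gamma^*\calE$ on a germ of annuli $1 - \delta < |\tau| < 1$, that is, over the
Robba ring. By the Taylor isomorphism, it is independent of the choices and has
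a Frobenius structure. It is trivial if $\gamma$ avoids $Z$.
\end{defn}

\begin{defn} \label{D:chart}
For $v$ as in Definition~\ref{D:local}, fix an extension of $v$ to an algebraic
closure $\overline{F}$ of $F = k(X)$. A \emph{chart} is a finitely generated
$k$-subalgebra $B \subset \gotho_{\overline{F}}$ containing the coordinate ring
$\overline{A}$ of some affine open of $X$. An \emph{arc} of a $k$-algebra $B$ is
an injective $k$-algebra homomorphism $B \to \kappa[[\tau]]$, for some $\kappa$
as above.
\end{defn}

\begin{lemma} \label{L:arcs}
The isocrystal $\calE$ has local semistable reduction at $v$ if and only if
there is a chart $B$ such that $\gamma^*\calE$ is unipotent for every arc
$\gamma$ of $B$. In particular, the property is unchanged by enlarging $Z$ to
another proper closed subset, or by replacing $X$ with the spectrum of a smooth
chart.
\end{lemma}
\begin{proof}
Given $U$ as in Definition~\ref{D:local}, embed $k(U)$ in $\overline{F}$ and
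take a small affine open of $U$ on which $v$ is centered. The lift of an arc
lies in the tube of a $\kappa$-point, so Theorem~\ref{T:inputs}(b) applies over
$\kappa$.

Conversely, let $B$ be given. Any larger chart has the same property, so assume
that $\Frac B$ is normal over $F$. An arc of $\overline{A}[B^{q^n}]$ extends to
$B$ after the substitution $\tau \mapsto \tau^{q^n}$. By the Frobenius
structure, this substitution changes $\gamma^*\calE$ only by an automorphism of
the constants. We may thus replace $B$ with $\overline{A}[B^{q^n}]$, and so
assume that $\Frac B$ is Galois over $F$.

By de Jong's theorem \cite[Theorem~4.1]{dejong}, there is a separable alteration
$f\colon X_1 \to X$ such that $(X_1, f^{-1}(Z))$ is a smooth pair, $k(X_1)$
contains $B$, and all conjugates of a finite set of generators of $B$ define
morphisms $X_1 \to \mathbb{P}^1$. For each conjugate $B'$ of $B$, take the open
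set where its generators are regular, and let $U$ be the union of these sets.
The valuation ring of any extension of $v$ to $k(X_1)$ contains some $B'$, so
the extension is centered on $U$. Completing $U$ at the generic point of a
boundary component and enlarging the residue field gives an arc of some
$B' \cong B$. Now apply Theorem~\ref{T:inputs}(a).
\end{proof}

\section{Differential modules at a point of type (iv)}
\label{sec:ode}

This section concerns one variable and involves no Frobenius structure. All
fields of constants are complete, of characteristic $0$ and residue
characteristic $p$. The goal is Theorem~\ref{T:trivialize}.

\subsection{Radii of convergence}

\begin{defn}
Let $W$ be a $\nabla$-module of rank $n$ on a disc or annulus with coordinate
$x$. Write $R_1(\rho) \leq \dots \leq R_n(\rho) \leq \rho$ for its subsidiary
radii at the $\rho$-Gauss norm \cite[Definition~9.8.1]{book}. They are unchanged
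by extension of the constants.

A \emph{generic disc} at $\rho$ is an open disc of radius at most $\rho$, over a
complete algebraically closed extension field, whose center induces the
$\rho$-Gauss norm. It is \emph{maximal} if its radius is $\rho$. Then
$R_1(\rho)$ is the largest radius of a generic disc on which $W$ is trivial. It
also equals $\omega$ divided by the spectral radius of $d/dx$ on $W$ over the
completed function field. A lower bound on $R_1(\rho)$ is preserved by direct
sums, tensor products, duals and subquotients.
\end{defn}

\begin{theorem} \label{T:radii}
The subsidiary radii have the following properties.
\begin{enumerate}
\item[(a)]
On a compact interval of positive radii, each $R_i$ is continuous, with finitely
many pieces of the form $c\rho^e$. If $W$ is defined on a disc, then
$R_1 \cdots R_i$ is nonincreasing wherever $R_i(\rho) < \rho$, and
$R_1(\rho) = \rho$ implies that $W$ is trivial on $|x| < \rho$.
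\item[(b)]
If $R_i < R_{i+1}$ and $R_1 \cdots R_i = c\rho^e$ throughout an open annulus,
then $W$ splits uniquely there into two summands, carrying the first $i$ radii
and the others. If $e = 0$ and the annulus is the outer rim of an open disc on
which $W$ is defined, the splitting extends to the disc.
\item[(c)]
The radii less than $\omega\rho$ are the numbers $\omega/|\mu|$, where $\mu$
runs over the roots of absolute value greater than $\rho^{-1}$ of the polynomial
attached to a cyclic vector.
\item[(d)]
Put $\psi(x) = (1+x)^p - 1$ and $\phi(R) = \max\{R^p, |p|R\}$. For
$\omega < \rho < 1$, each $\phi(R_i(\rho))$ is a radius of $\psi_* W$ at
$\rho^p$. By rescaling $1+x$, the same holds for discs centered at any $c$ with
$|c| < 1$.
\item[(e)]
If all radii of $W$ at $\rho$ equal some $R < \rho$, then at least $n$ radii of
$W^\vee \otimes W$ at $\rho$ exceed $R$.
\end{enumerate}
\end{theorem}
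\begin{proof}
In \cite{book}, see Theorems~11.3.2 and~9.6.1 for (a), Theorems~12.4.2
and~12.4.1 for (b), Corollary~6.5.4 for (c), and Theorem~10.8.3 for (d). For
(e), Theorem~10.6.7 splits $W$, over a finite tame extension of the completed
function field, into summands $W_j$ such that all radii of
$W_j^\vee \otimes W_j$ exceed $R$. Such an extension preserves radii by
Proposition~10.6.6.
\end{proof}

\subsection{Solvable modules invariant under translation}

Let $\Omega$ be algebraically closed with residue field $\kappa$, and let
$\calR$ be the Robba ring over $\Omega$ in a variable $s$. The series with
coefficients in $\gotho_\Omega$ form a henselian local subring with residue
field $\kappa((s))$. Each finite separable extension $L$ of $\kappa((s))$
therefore lifts functorially to a finite \'etale extension $\calR_L$ of $\calR$.
This is again a Robba ring, in any integral lift of a uniformizer of $L$. See
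\cite[\S 22.1]{book} or \cite[\S 1.4]{families}.

A $\nabla$-module $M$ over $\calR$ is \emph{solvable} if $R_1(\rho) \to 1$ as
$\rho \to 1^-$. We say that $L$ \emph{regularizes} $M$ if $M \otimes \calR_L$ is
trivial on all maximal generic discs near the boundary. Every finite separable
extension of $L$ then does so too.

\begin{theorem} \label{T:annulus}
\begin{enumerate}
\item[(a)]
Every solvable $\nabla$-module over $\calR$ is regularized by some $L$.
\item[(b)]
If $L$ is Galois with largest upper ramification break $b$, then the
$\nabla$-module $\calR_L$ over $\calR$ has $R_1(\rho) = \rho^{1+b}$ for $\rho$
near $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorems~22.1.4 and~19.4.1]{book}.
\end{proof}

Put $u = s^{-1}$, so that $\calR$ consists of functions on annuli
$1 < |u| < 1 + \delta$.

\begin{lemma} \label{L:breaks}
Let $L$ be a finite Galois extension of $E = \kappa((u^{-1}))$. Suppose that
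every translation $u \mapsto u - a$, for $a \in \kappa$, extends to an
automorphism of $L$. Then the upper breaks of $L/E$ are at most $1$.
\end{lemma}
\begin{proof}
Suppose $b > 1$ is a break. For a nontrivial finite group $\Sigma$ of
translations, $L/E^\Sigma$ is Galois, and $E/E^\Sigma$ has the single break $1$.
By transitivity of Herbrand functions, $1 + (b-1)/\#\Sigma$ is an upper break of
$L/E^\Sigma$. Choose an irreducible character $\chi$ with this break. Its Swan
conductor is an integer \cite[Chapter~VI]{serre}, so
$\chi(1)(b-1) \geq \#\Sigma$. But $\chi(1)^2 \leq [L:E] \cdot \#\Sigma$, which
is a contradiction for large $\Sigma$.
\end{proof}

\begin{prop} \label{P:invariant}
Let $M$ be solvable over $\calR$. Suppose that each element of $\kappa$ has a
lift $a \in \gotho_\Omega$ with the following property: $M$ is isomorphic to its
pullback along an automorphism of $\calR$ which sends $u$ to $u-a$, and which
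acts on coefficients by an isometric automorphism of $\Omega$ inducing the
identity on $\kappa$. Then in the coordinate $u$, we have $R_1(\rho) \geq 1$ for
$\rho > 1$ near $1$.
\end{prop}
\begin{proof}
Choose a Galois extension regularizing $M$, and let $T$ be its maximal tame
subextension. Consider all regularizing Galois extensions with maximal tame
subextension $T$. We claim that this collection is closed under intersection.

Let $L_1, L_2$ belong to it. Put $L_3 = L_1L_2$, and let $s_3$ be a coordinate
of $\calR_{L_3}$. The group $G = \Gal(L_3/T)$ is a $p$-group, so near the
boundary we have $|g(s_3)/s_3 - 1| < 1$ for all $g \in G$. Hence $G$ preserves
each maximal generic disc $\Delta$ there. For $H \subseteq G$, the function
$\prod_{g \in H} g(s_3)$ is a coordinate for the fixed field of $H$, and
identifies $\Delta/H$ with a maximal generic disc. So this fixed field
regularizes $M$ exactly when $H$ fixes the horizontal sections of $M$ on each
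such $\Delta$. This condition holds for $\Gal(L_3/L_1)$ and $\Gal(L_3/L_2)$,
hence for the group they generate. The claim follows.

The collection thus has a smallest member $L$. Since $T$ is the unique tame
extension of its degree, the hypothesis shows that translations permute the
collection, and so preserve $L$. By Lemma~\ref{L:breaks} and
Theorem~\ref{T:annulus}(b), $\calR_L$ is trivial on generic discs of radius $1$
in the coordinate $u$. Over such a disc its horizontal sections form a finite
\'etale algebra over the constants, so the cover splits. Each sheet lies in a
maximal generic disc upstairs, where $M$ is trivial. Hence $M$ is trivial on the
disc downstairs.
\end{proof}

\subsection{Constancy of the radii}

Let $\CC$ be algebraically closed, and let $\alpha$ be a point of type (iv) and
radius $r$ in a disc over $\CC$. For $\rho > r$, let $D_\rho$ be the closed disc
of radius $\rho$ containing $\alpha$. The local ring
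$\calO_\alpha = \bigcup_\rho \calO(D_\rho)$ is a differential field with
constants $\CC$. A nonzero element has no zeros on a small enough $D_\rho$, and
so has constant absolute value there.

For a differential module $W$ over $\calO_\alpha$, let $R_i(\rho)$ denote the
radii at the Gauss point of $D_\rho$.

\begin{prop} \label{P:constant}
If $W$ is irreducible and nontrivial, there is a constant $R(W) \leq r$ such
that $R_i(\rho) = R(W)$ for all $i$ and all $\rho$ near $r$.
\end{prop}
\begin{proof}
Let $\Omega$ be the completed algebraic closure of $\calO_\alpha$, and let
$z \in \Omega$ be the image of $x$. Over $\Omega$, all the $D_\rho$ have center
$z$. By Theorem~\ref{T:radii}(a), the $R_i$ extend to $\rho = r$, and
\[
R_i(\rho) = R_i(r)\,(\rho/r)^{e_i}
\]
on some interval $[r, \rho_1]$. We first show that $e_i \geq 0$ for each $i$.

Suppose $\theta = R_i(r)/r$ is less than $1$. Choose $j$ with
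$\phi^j(\theta) < \omega^2$. After an affine change of coordinate, which
preserves $\theta$, we may assume $|z| < 1$ and $r^{p^j} > \omega$. For $\rho$
near $r$, the map $\psi^j$ carries $D_\rho$ onto a disc of radius $\rho^{p^j}$,
whose full preimage is $D_\rho$. Hence $\psi^j(\alpha)$ has type (iv). By
Theorem~\ref{T:radii}(d), the number
$\phi^j(R_i(\rho)) < \omega^2 < \omega\rho^{p^j}$ is a radius of $\psi^j_*W$.
The coefficients of a cyclic vector polynomial for $\psi^j_*W$ have constant
absolute values near $\psi^j(\alpha)$. By Theorem~\ref{T:radii}(c),
$\phi^j(R_i(\rho))$ takes finitely many values for $\rho$ near $r$, so
$e_i = 0$.

Now suppose $R_i(r) = r$. We may assume $r \in |\CC^*|$. Indeed, if this fails,
replace $\CC$ by the completed algebraic closure of $\CC(T)$ for the $r$-Gauss
norm. The $D_\rho$ still have no common rational point. If they did, by density
they would have one, $z_1$, algebraic over $\CC(T)$. Then $T$ would be algebraic
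over $\CC(z_1)$, whose value group is $|\CC^*|$, contradicting $|T| = r$.

Rescale so that $r = 1$, and put $u = x - z$. By Theorem~\ref{T:radii}(b), on
an annulus $1 < |u| < 1+\delta$ over $\Omega$, the radii which tend to $1$ are
carried by a canonical summand $M$ of $W$. It is solvable. For
$a \in \gotho_\CC$ and $c \in \CC$ we have $|z + a - c| = |z - c|$, because
$|z - c| > 1$. So $z \mapsto z + a$ extends to an isometric automorphism of
$\Omega$ over $\CC$. It acts trivially on the residue field, since $\Omega/\CC$
is immediate. Extend it to $\calR$ by fixing $x$. It then sends $u$ to $u - a$
and preserves $W$, hence also $M$. Proposition~\ref{P:invariant} gives
$R_i(\rho) \geq 1$, so $e_i \geq 0$.

Let $m$ be the number of indices $i$ with $R_i(\rho) < \rho$ for $\rho > r$
near $r$. By Theorem~\ref{T:radii}(a), we have $m > 0$ because $W$ is
nontrivial, and also $e_1 + \dots + e_m \leq 0$. So $R_1, \dots, R_m$ are
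constant. If the radii were not all equal, Theorem~\ref{T:radii}(b) would split
off the smallest ones on an open disc over $\CC$ containing $\alpha$. This would
contradict irreducibility.
\end{proof}

\subsection{Trivialization by a map of discs}

\begin{theorem} \label{T:trivialize}
Let $\CC \subseteq \CC'$ be an immediate extension of complete algebraically
closed fields. Let $N$ be a $\nabla$-module on the closed unit disc over $\CC$,
and let $z \in \gotho_{\CC'}$. Then there exist
$f \in \gotho_\CC\langle y \rangle$ and $y_1 \in \CC'$ such that $|y_1| < 1$,
$f(y_1) = z$, and $f^*N$ is trivial.
\end{theorem}
\begin{proof}
If $z \in \CC$, take $f$ constant. Otherwise $z$ defines a point $\alpha$ of
type (iv), and it suffices to trivialize $N$ over a finite extension of
$\calO_\alpha$. Indeed, $z$ lifts to a $\CC'$-point $y_1$ of the corresponding
cover, and Proposition~\ref{P:disc} provides a disc around $y_1$ on which $N$ is
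trivial. As the residue fields agree, a translation gives $|y_1| < 1$. The same
proposition allows us to replace $\calO_\alpha$ by a finite extension in what
follows.

Let $G$ be the differential Galois group \cite{vdps} of the semisimplification
of $N$ over $\calO_\alpha$. It is reductive, and after a finite extension it is
connected. The derivation of $\calO_\alpha$ is surjective. Moreover, for each
$b \in \calO_\alpha$, the series $\exp(p^j b)$ converges when $j$ is large. Hence
every module of rank $1$ has a trivial tensor power. So $G$ has no nontrivial
characters. It is therefore semisimple, and has finitely many closed normal
subgroups.

Suppose $G \neq 1$. For $R \leq r$, consider the representations of $G$ whose
modules satisfy $R_1(\rho) \geq R$ near $r$. They form a tensor subcategory
closed under duals and subquotients, so they correspond to a closed normal
subgroup. It follows that $R(W)$ takes finitely many values as $W$ runs over the
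nontrivial irreducible representations. Choose $W$ with $R(W)$ maximal. By
Schur's lemma, $W^\vee \otimes W$ has exactly one trivial summand, so only one
of its radii exceeds $R(W)$. By Theorem~\ref{T:radii}(e), $W$ has rank $1$,
which is a contradiction.

Thus $N$ is unipotent over $\calO_\alpha$. Since the derivation is surjective,
$N$ is trivial.
\end{proof}

\section{Families of arcs}
\label{sec:arcs}

We return to isocrystals. Here we show that one fibre of a lifted family of arcs
can detect that two members of the family give the same module over the Robba
ring.

\subsection{Setup: evaluation on discs}

\begin{hypothesis} \label{H:frame}
Let $X = \Spec \overline{A}$ be smooth and irreducible, with \'etale coordinates
$x_1, \dots, x_d$, and let $Z$ be the zero locus of $t \neq 0$. Let $\Spf A$ be
a smooth formal lift of $X$ over $\gotho_K$, with a Frobenius lift $\sigma_A$.
We use the same letters for lifts of $t$ and the $x_i$. Let $P_\lambda$ be the
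locus $|t| \geq \lambda$ in the generic fibre. Assume that for some even integer
$a \geq 4$ and $\lambda = |\pi|^{1/a}$, the following conditions hold.
\begin{enumerate}
\item[(a)]
The isocrystal $\calE$ is realized by a free $\nabla$-module on $P_\lambda$. We
fix a basis.
\item[(b)]
Its Frobenius structure is defined on $P_{\lambda^{1/q}}$.
\item[(c)]
Its Taylor isomorphism is defined on the locus in $P_\lambda \times P_\lambda$
at distance at most $|\pi|^{1/2}$ from the diagonal.
\end{enumerate}
\end{hypothesis}

Conditions (b) and (c) hold for all large $a$, by overconvergence. Freeness can
be arranged by enlarging $Z$, since sections which form a basis at the Gauss
point do so on a strict neighborhood of the tube of a dense open set.

\begin{defn} \label{D:beta}
Let $\Omega$ be a complete extension of $K$. Let
$h\colon A \to \gotho_\Omega\langle y \rangle$ be an $\gotho_K$-homomorphism
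with $|h(t)| \geq \lambda$ on the whole closed unit disc. Let $G_m$ be the
matrix of $\partial_y^m/m!$ on the basis of $h^*\calE$, and put
\[
\beta(h) = -\log R_1(1)
= \max\Bigl\{0,\ \limsup_{m \to \infty} \tfrac1m \log |G_m| \Bigr\},
\]
where $|\cdot|$ is the Gauss norm.

By (c), two such maps which are congruent modulo an element of absolute value
$|\pi|^{1/2}$ give isomorphic $\nabla$-modules, and hence the same $\beta$. Also
by (c), $h^*\calE$ is trivial on every disc of radius $|\pi|^{1/2}$. In
particular, $\exp(-\beta(h)) \geq |p|$.
\end{defn}

\subsection{From one fibre to the boundary}

Take $\kappa$ and $\Lambda$ as in Definition~\ref{D:pullback}, and let $S$ be
the $(\pi,\tau)$-adic completion of $\Lambda[\tau,y]$. Consider a
$k$-homomorphism
\[
g\colon \overline{A} \to S/\pi = \kappa[[\tau]]\langle y \rangle,
\qquad g(t) = \tau^e \cdot \text{unit}, \quad e \geq 1,
\]
and choose a lift $\tilde{g}\colon A \to S$. Let $\tau_0$ be an element of a
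complete extension $\Omega$ of $\Frac \Lambda$ with
$\lambda \leq |\tau_0|^e < 1$. Setting $\tau = \tau_0$ in $\tilde{g}$ gives a map
as in Definition~\ref{D:beta}, whose invariant we denote by $\beta(\tau_0)$.

\begin{prop} \label{P:family}
Let $c$ be a positive integer, and suppose that
$\beta(\tau_0) < -c \log |\tau_0|$ for one such $\tau_0$. Then for every
$\eta \in \tau^c\kappa[[\tau]]$, the pullbacks of $\calE$ along $g|_{y=0}$ and
$g|_{y=\eta}$ are isomorphic over the Robba ring.
\end{prop}
\begin{proof}
Take $\Omega$ algebraically closed. Put $\epsilon = \beta(\tau_0)$ and
$r_j = -q^{-j}\log|\tau_0|$ for $j \geq 0$. For $0 < r \leq r_0$, let $b(r)$ be
the value of $\beta$ at a generic point of the circle $|\tau| = \exp(-r)$. The
function $b$ is nonnegative and convex, by the formula in
Definition~\ref{D:beta}. It tends to $0$ as $r \to 0$, because $\calE$ is
overconvergent. So $b(r)/r$ has a finite limit $b_0$ as $r \to 0$. We will show
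that $b_0 \leq \epsilon/r_0$.

We first use Frobenius to produce discs near the boundary on which $\beta$ is
small. Extend $\sigma$ to $S$ by $\tau \mapsto \tau^q$ and $y \mapsto y^q$. Since
$\sigma\tilde{g} \equiv \tilde{g}\sigma_A \pmod{\pi}$, conditions (b) and (c)
give
\[
\tilde{g}^*\calE \cong (\sigma^j)^*\tilde{g}^*\calE
\qquad \text{on } \lambda \leq |\tau|^{eq^j} < 1.
\]
Regard $\Omega$ as a $\Lambda$-algebra through $\sigma^{-j}$, and let $D_j$ be
the closed disc of radius $|\pi|^{1/q^j}$ about $\tau_0^{1/q^j}$. The map induced
by $\sigma^j$ sends $D_j$ into the disc $|\tau - \tau_0| \leq |\pi|$ for the
original algebra structure. On the latter disc $\beta = \epsilon$, by
Definition~\ref{D:beta}. Since $\exp(-\epsilon) \geq |p|$, the map
$y \mapsto y^{q^j}$ sends open discs of radius $\exp(-\epsilon/q^j)$ into open
discs of radius $\exp(-\epsilon)$. Hence
\begin{equation} \label{eq:small}
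\beta \leq \epsilon/q^j \quad \text{at every point of $D_j$, including its Gauss
point.}
\end{equation}
The disc $D_j$ lies in the circle $|\tau| = \exp(-r_j)$. Its radius is
$\exp(-(1+\mu)r_j)$ for some $\mu > 0$ independent of $j$.

We next count zeros. Let $w$ be a nonzero analytic function on
$\exp(-r_0) \leq |\tau| < 1$, and let $l(r)$ be the logarithm of its Gauss norm
at radius $\exp(-r)$. Let $\nu$ be its number of zeros on the circle
$|\tau| = \exp(-r_j)$, where $j \geq 1$. The slope of the convex function $l$
jumps by $\nu$ at $r_j$, so
\[
\nu r_j/2 \leq l(r_j/2) + l(3r_j/2) - 2\,l(r_j).
\]
Factoring out these zeros gives $\log \sup_{D_j}|w| \geq l(r_j) - \nu\mu r_j$.
Eliminating $\nu$, we obtain
\[
(1 + 4\mu)\, l(r_j) \leq \log \sup\nolimits_{D_j} |w|
+ 2\mu\, l(r_j/2) + 2\mu\, l(3r_j/2).
\]
Apply this to the coefficients of the powers of $y$ in the entries of $G_m$.
Take suprema, divide by $m$, and let $m \to \infty$. With \eqref{eq:small}, this
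yields
\[
(1 + 4\mu)\, b(r_j) \leq \epsilon/q^j + 2\mu\, b(r_j/2) + 2\mu\, b(3r_j/2).
\]
Dividing by $r_j$ and letting $j \to \infty$ gives
$(1+4\mu)b_0 \leq \epsilon/r_0 + 4\mu b_0$. Thus $b_0 \leq \epsilon/r_0 < c$.

It follows that $b(r) < cr$ for all small $r$. Therefore, for $|\tau|$ near $1$,
the operator $\sum_m (-y)^m \partial_y^m/m!$ converges on the basis of
$\tilde{g}^*\calE$ over the region $|y| \leq |\tau|^c$. It produces a basis killed
by $\partial_y$. By integrability, the matrix of $\partial_\tau$ in this basis is
independent of $y$. Now restrict to $y = 0$, and to a lift of $\eta$ in
$\tau^c\Lambda[[\tau]]$.
\end{proof}

\section{Induction on dimension}
\label{sec:induction}

The following statement is all that remains of Theorems~\ref{T:local}
and~\ref{T:global}.

\setcounter{theorem}{0}
\begin{theorem} \label{T:step}
Let $k$ be algebraically closed. Suppose that local semistable reduction holds
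at all minimal valuations on $k$-varieties of dimension $d-1$. Then it holds at
all nonmonomial minimal valuations on $k$-varieties of dimension $d$.
\end{theorem}

\subsection{Setup: a disc through the valuation}

Let $v$ be such a valuation on a variety $X$ of dimension $d$. Smooth charts
exist by de Jong's theorem, so Lemma~\ref{L:arcs} lets us impose
Hypothesis~\ref{H:frame}. Note that $v(t) > 0$.

Since the rational rank of $v$ is less than $d$, there is an algebraically
closed subfield $E \subset \overline{F}$, of transcendence degree $d-1$ over $k$,
with the same value group as $\overline{F}$. Both fields have residue field $k$.
Their completions $\ell \subseteq \ell'$ thus form an immediate extension of
algebraically closed fields.

Put $V = \gotho_E$. Choose $t_0 \in V$ with $v(t_0) = v(t)$, and put
$\varpi = t_0^a$ and $\varpi^{1/2} = t_0^{a/2}$. Let
$\iota\colon \overline{A} \to \gotho_{\overline{F}}$ be the inclusion.

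\begin{lemma} \label{L:first disc}
There exist $g_1\colon \overline{A} \to \gotho_\ell\langle x \rangle$ and
$z \in \gotho_{\ell'}$ such that $g_1|_{x=z} = \iota$ and $g_1(t)$ is $t_0$ times
a unit.
\end{lemma}
\begin{proof}
The compositum $FE$ is the function field of a smooth curve $Y$ over $E$. Shrink
$Y$ so that $\overline{A}[t^{-1}] \subset \calO(Y)$. The inclusion
$FE \subset \ell'$ defines an $\ell'$-point of $Y_\ell$. Let $w$ be one of
finitely many generators of $\overline{A}$, or one of $(t/t_0)^{\pm 1}$. At this
point we have $|w - c| < 1$ for some $c \in k$. These inequalities persist on a
disc neighborhood given by Proposition~\ref{P:disc}. Let $g_1$ be restriction to
that disc.
\end{proof}

\subsection{Untilting}

\begin{defn}
For a perfect $k[\varpi]$-algebra $C$ in which $\varpi$ is not a zero divisor,
put
\[
C^\sharp = (W(C) \otimes_{W(k)} \gotho_K)/(\pi - [\varpi]).
\]
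Then $\pi$ is not a zero divisor in $C^\sharp$, and $C^\sharp/\pi = C/\varpi$.
For each $b$, the functor $C \mapsto C^\sharp/\pi^b$ commutes with filtered
unions, as it involves only Witt vectors of finite length. Filtering by powers
of $\pi$ shows that $V^\sharp/\pi^b = \gotho_\ell^\sharp/\pi^b$.
\end{defn}

\begin{lemma} \label{L:untilt}
Let $C$ be the valuation ring of a complete algebraically closed field, with
$|\varpi| = |\pi|$. Then $C^\sharp$ is the valuation ring of a complete
algebraically closed extension of $K$, with the same value group and residue
field, and $|[c]| = |c|$ for $c \in C$.
\end{lemma}
\begin{proof}
Let $Q$ be the Eisenstein polynomial of $\pi$ over $W(k)$. Then
$C^\sharp = W(C)/(Q([\varpi]))$, and $Q([\varpi])$ is the sum of
$[\varpi^{\deg Q}]$ and $p$ times a unit. So this is the usual untilt by a
primitive element of degree $1$; see \cite[\S\S 1.4--1.5]{phigamma}.
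\end{proof}

Let $\CC \subseteq \CC'$ be the fields obtained in this way from
$\ell \subseteq \ell'$. This extension is again immediate, and
$|[t_0]| = \lambda$.

\begin{prop} \label{P:polynomial}
There exist $h\colon A \to \gotho_\CC\langle y \rangle$ and
$y_0 \in \gotho_{\overline{F}}$ with the following properties.
\begin{enumerate}
\item[(a)]
We have $h(t) = [t_0]u$ for a unit $u$, and $h^*\calE$ is trivial.
\item[(b)]
The reduction $g\colon \overline{A} \to (V/\varpi)[y]$ of $h$ satisfies
$g|_{y=y_0} \equiv \iota \pmod{\varpi}$.
\item[(c)]
We have $0 < v(y_0) \leq v(\varpi^{1/2})$.
\end{enumerate}
\end{prop}
\begin{proof}
Reduce $g_1$ modulo $\varpi$. By smoothness, the result lifts to a map
$h_1\colon A \to \gotho_\CC\langle x \rangle$. Since $\pi = [t_0]^a$, the element
$h_1(t)$ is $[t_0]$ times a unit, so $h_1^*\calE$ is defined on the closed unit
disc. Apply Theorem~\ref{T:trivialize} to this module and the point $[z]$,
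obtaining $f$ and $y_1$. Translating $y$ by $[\varpi^{1/2}]$ if necessary, we may
assume $|\pi|^{1/2} \leq |y_1| < 1$. Let $h$ be $h_1$ followed by the
substitution $x = f(y)$. Let $y_0$ be any lift of the class of $y_1$ in
$\gotho_{\CC'}/\pi = \gotho_{\overline{F}}/\varpi$.
\end{proof}

\subsection{Spreading out}

Let $B_0 \subset V$ be a $k$-subalgebra containing $t_0$, and let $\gamma$ be an
arc of $B_0$ for which $\gamma(t_0)$ is not a unit. Let $\CC_\gamma$ be the field
which Lemma~\ref{L:untilt} attaches to the completed algebraic closure of
$\kappa((\tau))$ and the element $\gamma(\varpi)$. It contains $\Lambda$. The arc
induces a homomorphism $(B_0^{\mathrm{perf}})^\sharp \to \gotho_{\CC_\gamma}$.

\begin{lemma} \label{L:spread}
Let $\epsilon > 0$. There is a finitely generated $B_0$ as above, and a descent
of $g$ to $(B_0/\varpi)[y]$ for which $g(t)$ is $t_0$ times a unit, with the
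following property. For every such arc $\gamma$, the map $\gamma g$ has a lift
$h_\gamma\colon A \to \gotho_{\CC_\gamma}\langle y \rangle$ with
$\beta(h_\gamma) \leq \epsilon$.
\end{lemma}
\begin{proof}
Since $h^*\calE$ is trivial, there is an integer $c_1 \geq 0$ such that its
matrices satisfy $|G_j| \leq |\pi|^{-c_1}$ for all $j$. As
$|m!|^{1/m} \to \omega$, we can choose $m$ with
$(|m!|\,|\pi|^{-c_1})^{1/m} \leq \omega\exp(\epsilon)$. By the Leibniz rule, the
operator norm of $\partial_y^m$ is at most $|m!| \max_{j \leq m} |G_j|$. So any
map satisfying the finitely many inequalities
\begin{equation} \label{eq:finite}
|G_j| \leq |\pi|^{-c_1} \qquad (j = 0, \dots, m)
\end{equation}
has $\beta \leq \epsilon$.

We express these inequalities as congruences. Put
$\calA = A\langle T \rangle/(t^aT - \pi)$, so that
$\calA[\pi^{-1}] = \calO(P_\lambda)$, and extend $h$ to $\calA$ by
$T \mapsto u^{-a}$. Write the connection matrix of $\calE$ as
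$\pi^{-c_0}\sum_i N_i\,dx_i$, with $c_0 \geq 0$ and the $N_i$ over $\calA$. The
matrices $H_j = \pi^{c_0j} j!\, G_j$ satisfy
\[
H_0 = 1, \qquad
H_{j+1} = \pi^{c_0}\frac{dH_j}{dy} + \sum_i h(N_i)\frac{dh(x_i)}{dy} H_j.
\]
Now \eqref{eq:finite} says that $\pi^{c_1}H_j \equiv 0 \pmod{\pi^{c_0j}j!}$ for
$j \leq m$. For some $b \geq 1$, this depends only on $h$ and $u$ modulo $\pi^b$.

The algebra $A/\pi^{b+1}$ is finitely presented. The ring $\gotho_\CC/\pi^{b+1}$
is the direct limit of the rings $(B_0^{\mathrm{perf}})^\sharp/\pi^{b+1}$, as
$B_0$ runs over finitely generated subalgebras of $V$. Hence $h$ and $u^{\pm 1}$
modulo $\pi^{b+1}$ descend to polynomials over one of these rings, together with
the relation $h(t) = [t_0]u$ and the congruences above. After replacing $B_0$ by
some $B_0^{1/p^n}$, their reductions modulo $\pi$ are defined over $B_0/\varpi$.

Given $\gamma$, map these data to $(\gotho_{\CC_\gamma}/\pi^{b+1})[y]$, and lift
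the image of $h$ to a homomorphism $h_\gamma$ by smoothness. Then
$h_\gamma(t)/[t_0]$ is congruent modulo $\pi^b$ to the image of $u$. So
$h_\gamma$ satisfies \eqref{eq:finite}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{T:step}]
Take $g$ and $y_0$ from Proposition~\ref{P:polynomial}. Choose a positive integer
$n_0$ with $n_0 v(y_0) \geq v(\varpi)$, and choose $\epsilon$ with
$0 < n_0\epsilon < -\log|\pi|$. Let $B_0$ be given by Lemma~\ref{L:spread}.

Since $V$ is henselian and $X$ is smooth, $g|_{y=0}$ lifts to a map
$\iota_0\colon \overline{A} \to V$. The element $\iota_0(t)$ is $t_0$ times a
unit. By de Jong's theorem, $\iota_0$ factors through a smooth $k$-algebra
$B_1 \subset V$ of dimension $d-1$. The restriction of $v$ to $\Frac B_1$ is
minimal, so the induction hypothesis applies to $\iota_0^*\calE$. By
Lemma~\ref{L:arcs}, after enlarging $B_1$ within $V$, the module
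$(\gamma\iota_0)^*\calE$ is unipotent for every arc $\gamma$ of $B_1$.

Choose a chart $B$ containing $\overline{A}$, $B_0$, $B_1$ and the elements
\[
y_0, \qquad y_0^{n_0}/\varpi, \qquad \varpi^{1/2}/y_0, \qquad (t/t_0)^{\pm 1}.
\]
Take it large enough that $g|_{y=0} \equiv \iota_0$ and $g|_{y=y_0} \equiv \iota$
modulo $\varpi B$. By Lemma~\ref{L:arcs}, it suffices to show that
$(\gamma\iota)^*\calE$ is unipotent for every arc $\gamma$ of $B$. If
$\gamma(t_0)$ is a unit, then $\gamma$ avoids $Z$ and there is nothing to prove.
So assume that $\gamma(t_0)$ has order $e > 0$. Then $\eta = \gamma(y_0)$ has
some order $c > 0$.

We adjust $\gamma g$ so that it passes exactly through $\gamma\iota_0$ and
$\gamma\iota$. Lift $\gamma g(x_i)$ to a polynomial $Q_i \in \kappa[[\tau]][y]$
with $Q_i(0) = \gamma\iota_0(x_i)$, and put
\[
Q_i^* = Q_i + \frac{\gamma\iota(x_i) - Q_i(\eta)}{\eta}\, y.
\]
The numerator is divisible by $\gamma(\varpi)$, so $Q_i^* \equiv Q_i$ modulo
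$\gamma(\varpi^{1/2})$. As the coordinates are \'etale, there is a unique map
$g_\gamma\colon \overline{A} \to \kappa[[\tau]]\langle y \rangle$ with
\[
g_\gamma(x_i) = Q_i^*, \qquad
g_\gamma \equiv \gamma g \pmod{\gamma(\varpi^{1/2})}.
\]
The same uniqueness gives $g_\gamma|_{y=0} = \gamma\iota_0$ and
$g_\gamma|_{y=\eta} = \gamma\iota$. Since $a/2 > 1$, the element $g_\gamma(t)$ is
$\tau^e$ times a unit.

Lift $g_\gamma$ to $S$, and evaluate at $\tau_0 = [\tau] \in \CC_\gamma$, which
satisfies $|\tau_0|^e = \lambda$. The resulting map is congruent to $h_\gamma$
modulo $[\gamma(\varpi^{1/2})]$, an element of absolute value $|\pi|^{1/2}$.
Moreover $|\tau_0|^{cn_0} \leq |\pi|$, because $\gamma(\varpi)$ divides
$\eta^{n_0}$. Therefore
\[
\beta(\tau_0) = \beta(h_\gamma) \leq \epsilon
< -\frac{\log|\pi|}{n_0} \leq -c\log|\tau_0|.
\]
By Proposition~\ref{P:family}, $(\gamma\iota)^*\calE$ is isomorphic to
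$(\gamma\iota_0)^*\calE$, which is unipotent.
\end{proof}

\end{document}
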